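\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Rm}{\mathcal R}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A fibre bundle of psc metrics]{A fibre bundle of spaces of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that restriction to the boundary makes the space of positive scalar curvature metrics with product boundary a smooth fibre bundle, and that the same holds for every open curvature condition. For totally geodesic, minimal or mean convex boundary we obtain a bundle over the boundary metrics with $-2\Delta+\scal>0$. Over the Yamabe positive metrics the map fails to be a fibration, which answers a question of Frenck and Kazaras.
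\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that restricting metrics of positive scalar curvature (psc) to the boundary defines a smooth fibre bundle, and to see how much of this survives when the metrics are not products near the boundary.

Let $M$ be a compact manifold of dimension $n=m+1\ge2$ with nonempty boundary $\Sigma$. Fix a collar $\Sigma\times[0,1)$ with coordinate $t$. All spaces of tensors carry the $C^\infty$ topology. We write $\Rm^+(M)$ for the space of psc metrics of the form $dt^2+h$ near $\Sigma$, and $\Rm^+_0(\Sigma)$ for its image under the restriction map $\rho(g)=h$.

Chernysh \cite{Che06} proved that $\rho$ is a quasifibration. Ebert and Frenck \cite[Theorem 1.1]{EF21} showed that it is a Serre fibration; see \cite{FKo} for other curvature conditions.

Smoothness is understood in the sense of Bastiani. A map defined on a subset of a locally convex space is smooth if it locally extends to a smooth map. We call $p\colon E\to B$ a \emph{smooth fibre bundle} if each $b\in B$ has a neighbourhood $U$ and a diffeomorphism $p^{-1}(U)\to U\times p^{-1}(b)$ over $U$. Empty fibres are allowed, so the image of $p$ is a union of components. A \emph{curvature condition} is an open $O(n)$-invariant set of values of $(R,\nabla R,\dots,\nabla^\ell R)$, for some $\ell$. It need not be convex or scale invariant.

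\begin{thm}\label{main}
The map $\rho\colon\Rm^+(M)\to\Rm^+_0(\Sigma)$ is a smooth fibre bundle. More generally, let $\mathsf C$ be any curvature condition. Then $\rho$ is a smooth fibre bundle from the metrics that satisfy $\mathsf C$ and are products near $\Sigma$ to the metrics $h$ for which $dt^2+h$ satisfies $\mathsf C$.
\end{thm}

Since the base is metrizable, $\rho$ is therefore a Hurewicz fibration, and it is topologically trivial over every contractible subset $A$ \cite{Dol63}. In particular $\rho^{-1}(a)\to\rho^{-1}(A)$ is a homotopy equivalence for all $a\in A$. In \cite[Theorem 1.2]{Che06} this was proved assuming that $A$ is a manifold.

The proof has two parts. Attaching long collars, as in \cite{Gaj87,Che06}, shows that $\rho$ is locally trivial up to fibre homotopy. The following theorem then replaces fibre homotopy equivalences by diffeomorphisms. Let $V$ be an infinite-dimensional linear subspace, not necessarily closed, of the smooth sections of a vector bundle over a compact manifold. Let $P$ be any subset of a space of the same kind. We call $E\subset P\times V$ \emph{open of finite order} if it is open when $V$ is given the topology of a single Sobolev norm.

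\begin{thm}\label{abs}
Let $E,E'\subset P\times V$ be open of finite order. If they are fibre homotopy equivalent over $P$, then they are diffeomorphic over $P$.
\end{thm}

This statement is modelled on the classification of Hilbert manifolds by homotopy type \cite{BK69,EE70,Hen70} and on the comparison of fibrations and bundles in \cite{TW89}. Our proof is direct. It uses pairs of shears, a device that goes back to Klee \cite{Kle55}.

\begin{rem}
In \cite{EF21} the space $\Rm^+(M)$ has the colimit topology over the widths of the product collars. Our trivializations and their inverses are locally of the form $(h,v)\mapsto(h,v+\sum a_i(h,v)e_i)$, with finitely many tensors $e_i$ that vanish near $\Sigma$. So they are also trivializations for that topology, in the category of compactly generated spaces.
\end{rem}

We now drop the product condition. Let $\II$ be the second fundamental form of $\Sigma$ and $H$ its trace, with $H>0$ for a Euclidean ball. Let $\Gamma\subset\{x\in\R^m:\sum x_i\ge0\}$ be nonempty and invariant under permutations and positive dilations. Denote by $\Rm^+_\Gamma(M)$ the space of psc metrics whose principal curvatures lie in $\Gamma$ at every point of $\Sigma$. This includes the conditions $\II=0$, $H=0$, $H\ge0$, $H>0$, $\II\ge0$ and $\II>0$, which B\"ar and Hanke \cite{BH23} compared up to weak homotopy equivalence. As in \cite{AFH26}, let $\Rm^\gamma(\Sigma)$ be the space of metrics $h$ for which the operator $-\gamma\Delta_h+\scal_h$ is positive. It contains the psc metrics and grows with $\gamma$.

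\begin{thm}\label{cone}
\begin{itemize}
\item[(i)] Restriction of the metrics in $\Rm^+_\Gamma(M)$ to $\Sigma$ is a smooth fibre bundle over $\Rm^2(\Sigma)$. The fibre over $h$ is diffeomorphic to $F_h\times\mathcal K_\Gamma$. Here $F_h$ is the fibre for $\II=0$, and $\mathcal K_\Gamma$ is the space of symmetric $2$-tensors on $\Sigma$ whose eigenvalues with respect to $h$ lie in $\Gamma$.
\item[(ii)] On the psc metrics with strictly stable minimal boundary, restriction takes values in $\Rm^2(\Sigma)$ and is a smooth fibre bundle.
\end{itemize}
\end{thm}

One would like to replace $\Rm^2(\Sigma)$ by the space of all Yamabe positive metrics, that is, metrics conformal to a psc metric. Frenck and Kazaras \cite{FK26} proved that $\Rm^+(M)$ is weakly equivalent to the space of psc metrics with totally geodesic, Yamabe positive boundary. They asked whether restriction is a fibration on the latter space \cite[Problem 1.1]{FK26}. The answer is no.

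\begin{thm}\label{no}
Let $(\Sigma,h_0)$ be a closed psc manifold of dimension $m\ge2$. There is a metric $h$ conformal to $h_0$ such that $(\Sigma,h)$ is not the boundary of any compact spin manifold with $\scal\ge0$ and $H\ge0$.

Consequently, let $M$ be spin with $n\ge3$, and suppose that some metric in $\Rm^+_\Gamma(M)$ has Yamabe positive boundary. Then restriction does not have the path lifting property over the Yamabe positive metrics.
\end{thm}

The proof starts from the boundary Dirac inequality of Hijazi, Montiel and Zhang \cite{HMZ01}. Their obstruction to $H\ge0$, a harmonic spinor on $\Sigma$, is conformally invariant and does not occur here. Instead, we choose conformal factors for which the length of a harmonic spinor on the filling reveals, approximately, the point of $\Sigma$ at which it is evaluated.

\begin{rem}
We do not determine the largest $\gamma$ for which Theorem~\ref{cone}(i) holds over $\Rm^\gamma(\Sigma)$. We also do not know whether Theorem~\ref{no} holds without the spin hypothesis.
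\end{rem}

\begin{exmp}
Every metric on $S^2$ is Yamabe positive, and orientable $3$-manifolds are spin. So some metric on $S^2$ bounds no compact orientable $3$-manifold with $\scal\ge0$ and $H\ge0$. By Shi, Wang and Wei \cite{SWW22}, this metric does extend to a psc metric on $D^3$ if no condition is put on $H$.
\end{exmp}

\section{Proofs of Theorems}

Fix smooth monotone functions $\chi,\beta\colon\R\to[0,1]$ such that $\chi=1$ on $(-\infty,\frac12]$, $\chi=0$ on $[\frac34,\infty)$, $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.

We often choose a constant as a function of a parameter in a metrizable space. Suppose that a requirement is met by all sufficiently small positive values of the constant, locally uniformly in the parameter. A partition of unity then gives a continuous positive function whose values, and all smaller positive ones, meet it. The same holds with ``large'' in place of ``small''. On $P$ the function can be taken smooth, because $P$ is separable and metrizable and the squares of Sobolev norms provide smooth bump functions.

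We begin with Theorem~\ref{abs}. Choose a Sobolev norm $|\cdot|=|\cdot|_r$ for which both $E$ and $E'$ are open. Let $\Hb$ be the completion of $V$. Let $e_1,e_2,\dots\in V$ be an orthonormal basis of $\Hb$, and let $\pi_k$ be the projection onto the span of $e_1,\dots,e_k$.

Call $K\subset P\times\Hb$ \emph{proper} if every sequence in $K$ whose image in $P$ converges has a subsequence converging in $K$. Proper sets are closed and have compact fibres. An open set that contains the fibre of $K$ over $b$ contains all nearby fibres. Finite unions of proper sets are proper, and so are their images under continuous maps over $P$. Call a homeomorphism of $P\times\Hb$ over $P$ \emph{admissible} if it restricts to a diffeomorphism of $P\times V$ onto itself.

\begin{lem}\label{shear}
Let $K\subset L$ be proper, let $c\colon L\to\Hb$ be continuous and zero on $K$, and let $\eps\colon P\to(0,\infty)$ be continuous. There is an admissible $\Theta$ that is the identity on $K$ and satisfies $|\Theta(b,v)-(b,v+c(b,v))|<\eps(b)$ on $L$.
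\end{lem}

\begin{proof}
We may assume that $\eps$ is smooth. Put $\tau_\eta(y)=\beta(|y|/\eta)y$. This map is smooth, vanishes for $|y|\le\eta$, and satisfies $|\tau_\eta(y)-y|\le2\eta$.

Fix $b_0\in P$ and put $\kappa=\eps(b_0)/16$. By the Stone--Weierstrass theorem there are $k$ and a polynomial map $q$ of $\pi_k\Hb$ to itself such that $|q(\pi_kv)-c(b,v)|<\kappa$ on the fibre of $L$ over $b_0$. The inequality persists on nearby fibres. So over a small neighbourhood of $b_0$ the map $\tau_\kappa\circ q\circ\pi_k$ vanishes on $K$ and is within $3\kappa<\eps/4$ of $c$ on $L$. Patch these maps with a smooth partition of unity on $P$. We obtain $d\colon P\times\Hb\to V$ with $d=0$ on $K$ and $|d-c|<\eps/4$ on $L$. For a suitable smooth function $p\ge1$ on $P$, both the argument and the value of $d(b,\cdot)$ involve only coordinates of index at most $p(b)$.

Choose a smooth $\delta>0$ on $P$ with $\delta|d|<\eps/4$ on $L$, and put $\eta=\delta\eps/6$. Then choose a smooth $l\ge p+1$ such that, for $(b,v)\in L$, the part of $v$ with indices greater than $l(b)$ has norm at most $\eta(b)$. Both choices are possible because $L$ is proper. Take smooth functions $\mu_j$ supported in $(j-1,j+1)$ with $\sum_{j\ge1}\mu_j^2=1$ on $[1,\infty)$. Define
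\[
J_be_i=\sum_j\mu_j(l(b))\,e_{2^j3^i},\qquad \Pi_be_i=\bigl(1-\beta(i+1-p(b))\bigr)e_i .
\]
Then $J_b$ is an isometric embedding whose image involves only indices greater than $l(b)$. The contraction $\Pi_b$ fixes the values of $d(b,\cdot)$, and its image involves only indices less than $l(b)$. Put $y(b,v)=\Pi_bJ_b^*v$, so that $|y|\le\eta$ on $L$. Let
\[
\Theta_1(b,v)=\bigl(b,\,v+\delta J_bd(b,v)\bigr),\qquad
\Theta_2(b,v)=\bigl(b,\,v+\delta^{-1}\tau_\eta(y(b,v))\bigr).
\]
In each map the added term does not depend on the coordinates that it changes. Reversing its sign therefore gives the inverse. Locally in $b$ only finitely many coordinates are involved, so both maps are admissible. Both are the identity on $K$.

Finally, $y\circ\Theta_1=y+\delta d$. Hence on $L$ the map $\Theta=\Theta_2\Theta_1$ differs from $(b,v+d)$ by at most $\delta|d|+3\eta/\delta<3\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
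Choose an open set $\bar E\subset P\times\Hb$ with $\bar E\cap(P\times V)=E$, and likewise $\bar E'$. The inclusion $E\to\bar E$ is a fibre homotopy equivalence, by the following argument in the style of Palais \cite{Pal66}. Cover $\bar E$ by sets $O_\alpha\times B(v_\alpha,\eps_\alpha)$, where $O_\alpha\subset P$ is open, $v_\alpha\in V$, and $O_\alpha\times B(v_\alpha,2\eps_\alpha)\subset\bar E$. Take a subordinate partition of unity $\lambda_\alpha$ and send $(b,v)$ to $(b,\sum\lambda_\alpha(b,v)v_\alpha)$. Among the indices that occur at $(b,v)$, choose one with $\eps_\alpha$ largest. The segment from $(b,v)$ to its image then lies in $\{b\}\times B(v_\alpha,2\eps_\alpha)$. So we have a continuous map $\bar E\to E$, and straight lines give the two homotopies. It follows that there are mutually inverse fibre homotopy equivalences $f\colon\bar E\to\bar E'$ and $f'\colon\bar E'\to\bar E$.

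By Rellich's theorem, a small ball of $V$ for the norm $|\cdot|_{r+1}$ has compact closure in $\Hb$. Hence every point of $E$ has a neighbourhood in $E$ that lies in a proper subset of $\bar E$. Since $E$ is second countable, there are proper sets $C_1,C_2,\dots\subset\bar E$ such that the interiors in $E$ of the sets $C_j\cap E$ cover $E$. Choose $C_j'\subset\bar E'$ in the same way.

Call $(K,\Phi)$ a \emph{match for $f$} if $K\subset\bar E$ is proper, $\Phi$ is admissible, $\Phi(K)\subset\bar E'$, and $\Phi|_K$ is fibre homotopic to $f|_K$ in $\bar E'$. In that case $f'\Phi|_K$ is fibre homotopic to the inclusion, so $(\Phi(K),\Phi^{-1})$ is a match for $f'$.

We claim that for any proper $L$ with $K\subset L\subset\bar E$ there is a match $(L,\Phi^+)$ with $\Phi^+=\Phi$ on $K$. The map $f|_L$ and the homotopy on $K$ define a map $G\colon L\times\{0\}\cup K\times[0,1]\to\bar E'$. Extend its $\Hb$-component to $L\times[0,1]$ by Dugundji's theorem. The points $z$ with $G(\{z\}\times[0,1])\subset\bar E'$ form an open neighbourhood of $K$ in $L$. Let $\lambda\colon L\to[0,1]$ be continuous, equal to $1$ on $K$ and to $0$ outside this neighbourhood. Then $F(z)=G(z,\lambda(z))$ extends $\Phi|_K$ and is fibre homotopic to $f|_L$ in $\bar E'$.

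As $F(L)$ is proper, its fibrewise $\eps$-neighbourhood lies in $\bar E'$ for some continuous $\eps>0$. Apply Lemma~\ref{shear} to $\Phi(K)\subset\Phi(L)$, with $c$ the displacement of $F\Phi^{-1}$, and put $\Phi^+=\Theta\Phi$. On $L$ the straight line homotopy from $\Phi^+$ to $F$ stays in $\bar E'$. This proves the claim.

Start with $(\emptyset,\mathrm{id})$ and apply the claim alternately to $f$ and to $f'$. We obtain matches $(K_j,\Phi_j)$ with
\[
K_j\subset K_{j+1},\qquad \Phi_{j+1}|_{K_j}=\Phi_j|_{K_j},\qquad C_j\subset K_j,\qquad C_j'\subset\Phi_j(K_j).
\]
Together the $\Phi_j$ define a bijection $\bigcup K_j\to\bigcup\Phi_j(K_j)$, which restricts to a bijection $E\to E'$. Near each point of $E$ it equals some $\Phi_j$. Near each point of $E'$ its inverse equals some $\Phi_j^{-1}$. So it is a diffeomorphism.
\end{proof}

A \emph{transport} for a map $p\colon E\to P$ is a continuous map $T\colon E\times P\to E$ such that $pT(g,b)=b$ and $g\mapsto T(g,pg)$ is fibre homotopic to the identity.

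\begin{lem}\label{transport}
Let $P$ be convex, and let $E\subset P\times V$ be open of finite order. If $p\colon E\to P$ has a transport, then $E$ is diffeomorphic over $P$ to $P\times p^{-1}(b_0)$, for any $b_0\in P$.
\end{lem}

\begin{proof}
Consider the maps $g\mapsto(pg,T(g,b_0))$ and $(b,g)\mapsto T(g,b)$. Their composites are
\[
g\mapsto T(T(g,b_0),pg),\qquad (b,g)\mapsto\bigl(b,T(T(g,b),b_0)\bigr).
\]
In each, move the second argument of the inner $T$ along a straight line to $pg$. This is a fibre homotopy, and it ends at the square of $g\mapsto T(g,pg)$. So the two maps are inverse fibre homotopy equivalences, and Theorem~\ref{abs} applies.
\end{proof}

The next lemma is the familiar stretching of a collar \cite{Gaj87,Che06}. Warped collars were used in this way by Mantoulidis and Schoen \cite{MS15}.

\begin{lem}\label{collar}
Let $u>0$ be a smooth function on $\Sigma$. Let $U$ be a convex set of metrics $h$ on $\Sigma$ for which $u^2dt^2+h$ satisfies $\mathsf C$. Let $E^u$ be the space of metrics on $M$ that satisfy $\mathsf C$ and equal $u^2dt^2+h$ near $\Sigma$ for some $h\in U$. Then $E^u\to U$ has a transport $T^u$.
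\end{lem}

\begin{proof}
Let $g\in E^u$ have boundary metric $h$, and let $h'\in U$. Extend $g$ to a metric $G$ on $M\cup\Sigma\times(-\infty,0]$ by
\[
u^2dt^2+h+\beta(-t/L)(h'-h).
\]
All $t$-derivatives of this expression are $O(1/L)$, and the segment from $h$ to $h'$ is a compact subset of $U$. So $G$ satisfies $\mathsf C$ for all large $L$, locally uniformly in $(h,h')$. Choose such an $L$ continuously.

Let $\varphi_s$ be the flow of $-\chi(t)\partial_t$. It maps $M$ onto $M\cup\Sigma\times[-s,0]$ and is a translation near $\Sigma$. Put $T^u(g,h')=\varphi_{3L}^*G$. For $h'=h$, the metrics $\varphi_{3sL}^*G$ with $0\le s\le1$ give the fibre homotopy to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set of $h$ for which $dt^2+h$ satisfies $\mathsf C$ is open. Let $U$ be a convex open subset of it. Write $g=\chi(t)(dt^2+h)+v$, where $v$ lies in the space $V$ of symmetric $2$-tensors that vanish near $\Sigma$. This identifies $\rho^{-1}(U)$ with a subset of $U\times V$. The subset is open of finite order, because $\mathsf C$ is open in the $C^{\ell+2}$ topology. Now apply Lemma~\ref{collar} with $u=1$, and then Lemma~\ref{transport}.
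\end{proof}

We turn to Theorem~\ref{cone}. On the collar, a dot denotes $\partial_t$ and $a^\top$ denotes the restriction of a tensor $a$ to the slices $\Sigma\times\{t\}$. Tensors on $\Sigma$ are extended independently of $t$. For a metric $g$ put $N=|dt|_g^{-1}$. Along $\Sigma$ put $h=g^\top$, and define $Z$ by $h(Z,\cdot)=g(\partial_t,\cdot)^\top$. Then
\begin{gather}
\scal_g=-N^{-2}\tr_{g^\top}\ddot g^\top+Q(g),\label{sc}\\
N\,\II=\tfrac12(\mathcal L_Zh-\dot g^\top)\quad\text{along }\Sigma.\label{sff}
\end{gather}
Here $Q(g)$ is a smooth function of $g$, $\partial g$, $\partial^2g$, $\dot g$ and $\partial\dot g$, where $\partial$ denotes derivatives along $\Sigma$.

The following lemma is a form of the deformation principle of B\"ar and Hanke \cite[Theorem 3.7]{BH23}. It rests on their idea of gaining scalar curvature from $\ddot g$. We give a proof because our parameter spaces are not compact.

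\begin{lem}\label{flex}
Let $X$ be metrizable. Let $g_x$, $x\in X$, be a continuous family of psc metrics on $M$, and let $g'_x$ be a continuous family of symmetric $2$-tensors on the collar. Suppose that, at the points of $\Sigma$,
\[
g'_x=g_x,\qquad \scal(g'_x)>0,\qquad H(g'_x)\le H(g_x).
\]
Then there is a continuous family of psc metrics $\tilde g_x$ on $M$ such that $\tilde g_x=g'_x$ near $\Sigma$, and $\tilde g_x=g_x$ whenever $g'_x=g_x$ on the collar.
\end{lem}

\begin{proof}
We omit $x$. All estimates are locally uniform in it. Put $A=(\dot g'-\dot g)|_{t=0}$ and $a=\|A\|_{C^2}$. By \eqref{sff}, $\tr_hA^\top\ge0$. Define $\omega_1,\omega_2$ by $\omega_1'(s)=\chi(s)$, $\omega_2''(s)=\chi(s/2)$ and $\omega_1(0)=\omega_2(0)=\omega_2'(0)=0$. For $c\ge4$ and $0<\delta\le1/c$ let
\[
\hat g=g+\chi(t)\bigl(\delta\,\omega_1(t/\delta)A-ca\,\delta^2\omega_2(t/\delta)h\bigr).
\]
This has the same $1$-jet along $\Sigma$ as $g'$. The constants in $O(\delta)$ below may depend on $c$, but $c_1$ and $c_2$ do not.

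On $t\ge2\delta$ we have $\hat g-g=O(\delta)$ in $C^2$. On $t\le2\delta$ we have $|Q(\hat g)-Q(g)|\le c_1a\omega_1'+O(\delta)$. There, the coefficients of $\ddot{\hat g}$ in \eqref{sc} are within $c_1\delta$ of their values at $t=0$. The second $t$-derivative of $\hat g-g$ is $\delta^{-1}\omega_1''A-ca\,\omega_2''h$. Since $\omega_1''\le0$ and $\tr_hA^\top\ge0$, we obtain
\[
\scal_{\hat g}\ge\scal_g+a\bigl(c\,mN^{-2}\omega_2''-c_2(\omega_1'+|\omega_1''|)\bigr)-O(\delta).
\]
On the support of $\omega_1'$ we have $\omega_2''=1$, so the bracket is nonnegative for large $c$. Choose such a $c$ continuously. Then choose $\delta$ continuously and so small that $\hat g$ is psc.

Next put $d=g'-\hat g$, which vanishes to second order along $\Sigma$. Let
\[
\tilde g=\hat g+\chi(t)\int_0^t(t-s)\,\chi(s/\eps)\,\ddot d(s)\,ds,\qquad 0<\eps\le\tfrac12.
\]
Then $\tilde g=g'$ for $t\le\eps/2$. On $t\ge\eps$ we have $\tilde g-\hat g=O(\eps)$ in $C^2$. On $t\le\eps$, formula \eqref{sc} gives
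\[
\scal_{\tilde g}=(1-\chi(t/\eps))\scal_{\hat g}|_{t=0}+\chi(t/\eps)\scal_{g'}|_{t=0}+O(\eps).
\]
So $\tilde g$ is psc for small $\eps$, which we again choose continuously. If $g'=g$, then $a=0$ and $d=0$, and so $\tilde g=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Fix $h_0\in\Rm^2(\Sigma)$. On each component of $\Sigma$ let $u>0$ be a first eigenfunction of $-2\Delta_{h_0}+\scal_{h_0}$. The scalar curvature of $u^2dt^2+h$ is $\scal_h-2u^{-1}\Delta_hu$. It is positive for all $h$ in a convex neighbourhood $U\subset\Rm^2(\Sigma)$ of $h_0$. Let $E$ be the space of psc metrics with $H\ge0$ and boundary metric in $U$.

(i) We first introduce coordinates. Let $V$ consist of the symmetric $2$-tensors $v$ on $M$ with $v^\top=\dot v^\top=0$ along $\Sigma$. By \eqref{sff}, every metric can be written uniquely as
\[
g=v+\chi(t)\bigl(h+t(\mathcal L_Zh-2k)\bigr),\qquad v\in V,\quad k=N\,\II.
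\]
Here $Z$ is determined by $h$ and $v$. Write $h=h_0(b\,\cdot,b\,\cdot)$ with $b$ positive and $h_0$-symmetric, and write $k=\kappa(b\,\cdot,b\,\cdot)$. The eigenvalues of $\kappa$ with respect to $h_0$ are $N$ times the principal curvatures. In the coordinates $(h,\kappa,v)$, the space $E$ is open of finite order in $P\times V$, where
\[
P=U\times\{\kappa:\tr_{h_0}\kappa\ge0\}.
\]
The set $P$ is convex, and we shall construct a transport for $E\to P$. Lemma~\ref{transport} then gives $E\cong P\times F_{h_0}$ over $P$. Restricting to $U\times\mathcal K_\Gamma$ proves (i). We denote points of $P$ by $(h,k)$.

For a section $Y=a\partial_t+Y_0$ of $TM|_\Sigma$, with $Y_0$ tangent to $\Sigma$, let $\varphi_Y$ be the time one flow of $t\chi(t)Y$. It fixes $\Sigma$ pointwise, so pulling back by it preserves $h$ and $\II$. Along $\Sigma$,
\[
d\varphi_Y(\partial_t)=e^a\partial_t+\frac{e^a-1}{a}\,Y_0 .
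\]
For $g\in E$ with inward unit normal $\nu$, there is thus a unique $Y$ with $d\varphi_Y(\partial_t)=u\nu$. It depends continuously on $g$. The path $\varphi_{sY}^*g$, $0\le s\le1$, ends at a metric $\bar g$ that equals $u^2dt^2+h$ at the points of $\Sigma$. Put
\[
g'_s=(1-s)\bar g+s(u^2dt^2+h)+t^2w_sh .
\]
By \eqref{sc} there is a unique function $w_s$ on $\Sigma$ for which $\scal(g'_s)|_\Sigma$ interpolates linearly between the values for $\bar g$ and for $u^2dt^2+h$. We have $w_0=w_1=0$ and $\II(g'_s)=(1-s)\II(g)$.

Apply Lemma~\ref{flex} to the pairs $(\bar g,g'_s)$, with $X=E\times[0,1]$, and concatenate the result with the path $\varphi_{sY}^*g$. This gives a deformation $D_s$ of $E$ that fixes the boundary metric and satisfies
\[
D_0g=g,\qquad D_1g\in E^u,\qquad \II(D_sg)=\sigma_s\II(g).
\]
The numbers $\sigma_s\in[0,1]$ run from $\sigma_0=1$ to $\sigma_1=0$.

This deformation changes $k$, which we now correct. Let $\hat E$ be the space of triples $(g,k,\sigma)$ such that $g\in E$, $\tr_hk\ge0$, $\sigma\ge0$ is a smooth function on $\Sigma$, and $\II(g)=\sigma k$. It maps to $P$ by $(h,k)$. It contains $E$ as the set of triples $(g,N\II,1/N)$. With $N$ taken along $\Sigma$, the tensor
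\[
g-2\eps\,t\chi(t)Nk
\]
is a psc metric for $0\le\eps\le\eps_0$, where $\eps_0>0$ is a continuous function on $\hat E$. Its second fundamental form is $(\sigma+\eps)k$.

When $\sigma+\eps>0$, pull this metric back by $\varphi_{a\partial_t}$, where $e^{-a}=N(\sigma+\eps)$. The result $R_\eps(g,k,\sigma)$ satisfies $N\II=k$. So $R=R_{\eps_0}$ maps $\hat E$ to $E$ over $P$. On $E$ the map $R_0$ is defined and equals the identity, so $R|_E$ is fibre homotopic to the identity. Now define
\[
T(g,h',k')=R\bigl(T^u(D_1g,h'),k',0\bigr).
\]
This lies over $(h',k')$. If $g$ lies over $(h,k)$, there are fibre homotopies
\[
T(g,h,k)\simeq R(D_1g,k,0)\simeq R(g,k,1/N)\simeq g.
\]
The first comes from Lemma~\ref{collar}, and the second is $R(D_sg,k,\sigma_s/N)$. So $T$ is a transport.

(ii) By the Gauss equation, twice the stability operator of a minimal boundary is
\[
J_g=-2\Delta_h+\scal_h-\scal_g-|\II|^2 .
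\]
So strict stability implies $h\in\Rm^2(\Sigma)$. Let $E_0\subset E$ consist of the metrics with minimal boundary, and $E_1\subset E_0$ of those with $J_g>0$. Both are open of finite order in $U\times V'$, where $V'=\{\kappa:\tr_{h_0}\kappa=0\}\times V$.

Let $\lambda>0$ be the lowest eigenvalue of $-2\Delta_h+\scal_h$. For $g\in E_0$ put $g'_s=g+2stN\II+t^2w_sh$. Here $w_s$ is chosen so that $\scal(g'_s)=(1-s)\scal_g+s\lambda/2$ along $\Sigma$. Then $g'_0=g$, $\II(g'_s)=(1-s)\II(g)$, and
\[
J_{g'_s}\ge(1-s)J_g+s(-2\Delta_h+\scal_h-\lambda/2).
\]
Lemma~\ref{flex} therefore gives a deformation of $E_0$ over $U$ that preserves $E_1$ and ends in $E_1$. So $E_1\to E_0$ is a fibre homotopy equivalence. By (i), $E_0$ is trivial over $U$. Hence $E_1$ is fibre homotopy equivalent to the product of $U$ with its fibre over $h_0$, and Theorem~\ref{abs} finishes the proof.
\end{proof}

For Theorem~\ref{no} we need some standard facts about spinors; see \cite{HMZ01,BB12}. Let $\Omega$ be a compact spin manifold with boundary $(\Sigma,h)$, without closed components, and with $\scal\ge0$ and $H\ge0$. Let $D$ be its Dirac operator and $S$ the restriction of its spinor bundle to $\Sigma$. The bundle $S$ and its Clifford multiplication are determined by $h$ and the induced spin structure. We write $\nu$ also for Clifford multiplication by the unit normal.

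The boundary Dirac operator $A_h$ on $S$ is self-adjoint and anticommutes with $\nu$. It satisfies $[A_h,f]=\pm\nu\cdot df\cdot{}$ for functions $f$. The Clifford volume element $G$ of $\Omega$ commutes with $A_h$ and preserves $\ker D$. For spinors $\Psi,\Psi'$ of class $W^{1,2}$, the formulas of Lichnerowicz and Green give
\begin{gather}
\int_\Omega|\nabla\Psi|^2\le\int_\Omega|D\Psi|^2+\int_\Sigma\langle A_h\Psi,\Psi\rangle\,dv_h,\label{lich}\\
\int_\Sigma\langle\nu\Psi,\Psi'\rangle\,dv_h=0\quad\text{if }D\Psi=D\Psi'=0.\label{green}
\end{gather}
If $A_h$ is invertible, then $D$ is self-adjoint and Fredholm under the Atiyah--Patodi--Singer condition. This condition requires the boundary value to lie in the negative spectral subspace of $A_h$.

Now let $h=\phi^2h_0$ with $h_0$ psc. Identify the spinor bundles of $h$ and $h_0$ isometrically, and put $A=A_{h_0}$. This operator is invertible by the Lichnerowicz formula. We represent the boundary value of $\Psi$ by $\psi=\phi^{(m-1)/2}\Psi|_\Sigma$. Conformal covariance says that $A_h\Psi=\phi^{-(m+1)/2}A\psi$, so $A_h$ is invertible too. From now on, integrals over $\Sigma$ refer to $h_0$ unless marked otherwise. We have
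\begin{equation}\label{conf}
\int\langle A_h\Psi,\Psi\rangle\,dv_h=\int\langle A\psi,\psi\rangle=:q(\psi),\qquad
\int\langle\nu\Psi,\Psi'\rangle\,dv_h=\int\phi\,\langle\nu\psi,\psi'\rangle .
\end{equation}

Let $X$ be the space of $W^{1/2,2}$ sections of $S$, with norm $\|\psi\|^2=\int\langle|A|\psi,\psi\rangle$. Split it as $X_+\oplus X_-$ by the sign of $A$. Then $q(\psi)=\|\psi_+\|^2-\|\psi_-\|^2$, and $\nu$ is an isometry of $X$ that exchanges $X_+$ and $X_-$. Let $\mathcal C\subset X$ be the space of those $\psi$ that represent harmonic $W^{1,2}$ spinors on $\Omega$.

\begin{lem}\label{graph}
The space $\mathcal C$ is the graph of an operator $K\colon X_+\to X_-$ of norm at most $1$ that commutes with $G$.
\end{lem}

\begin{proof}
By \eqref{lich}, a harmonic spinor that satisfies the Atiyah--Patodi--Singer condition is parallel and has zero boundary value. So it vanishes, and $D$ is invertible under this condition. It follows that $\mathcal C$ is closed, and that it has a complement on which $q$ is negative definite. This complement is the set of representatives of the negative spectral subspace of $A_h$.

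By \eqref{lich}, $q\ge0$ on $\mathcal C$. So $\mathcal C$ is the graph of a contraction defined on a closed subspace of $X_+$. If $x\in X_+$ is orthogonal to that subspace, then $q\ge0$ on $\mathcal C+\mathbb Cx$. This space meets the complement trivially, so it equals $\mathcal C$, and hence $x=0$. Finally, $G$ preserves $\mathcal C$, $X_+$ and $X_-$.
\end{proof}

\begin{lem}\label{local}
Let $K\colon X_+\to X_-$ be any operator of norm at most $1$ that commutes with $G$. Then its graph contains a spinor $\psi$ for which the function $\langle\nu\psi,\psi\rangle$ is not zero almost everywhere.
\end{lem}

\begin{proof}
Suppose not, and call the graph $\mathcal G$. By polarization, $\langle\nu\psi,\psi'\rangle=0$ almost everywhere for all $\psi,\psi'\in\mathcal G$.

We claim that if $\xi\in X$ and $\int\langle\nu\xi,\psi'\rangle=0$ for all $\psi'\in\mathcal G$, then $\xi\in\mathcal G$. After subtracting an element of $\mathcal G$, we may assume that $\xi\in X_-$. Taking $\psi'=\nu\xi+K\nu\xi$ then gives $\int|\xi|^2=0$, which proves the claim.

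It follows that $\mathcal G$ is closed under multiplication by smooth functions. For real $f$, real $s$ and $\psi\in\mathcal G$ we therefore have
\[
0\le q(e^{isf}\psi)=q(\psi)\pm is\int\langle\nu\cdot df\cdot\psi,\psi\rangle .
\]
So the last integral vanishes. By polarization and the claim, $df\cdot\psi\in\mathcal G$. Thus $\mathcal G$ is closed under Clifford multiplication by all vector fields on $\Sigma$, and hence by the volume element of $\Sigma$. It is also closed under $G$, and so under $\nu$. But then $|\psi|^2=\langle\nu\psi,\nu\psi\rangle=0$ for all $\psi\in\mathcal G$. This is impossible, since $X_+\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no}]
We first construct a sequence of conformal factors. For a bounded measurable function $w$ on $\Sigma$, let $[w]$ be the supremum of $|\int w\langle\psi,\psi'\rangle|$ over $\|\psi\|,\|\psi'\|\le1$ and over the finitely many spin structures. Since $X$ embeds compactly in $L^2$, we have $[w_k]\to0$ whenever $w_k$ is bounded in $L^\infty$ and tends to $0$ weakly${}^*$.

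Fix $j\ge1$. Partition $\Sigma$ into Borel sets $U_1,\dots,U_r$ of diameter less than $1/j$, and put $\lambda_i=e^{3ij}$. Subdivide $U_i$ into very small pieces. In each piece take a compact set that occupies just under the fraction $1/\lambda_i$ of its volume, and let $B_i$ be the union of these sets. As the subdivision is refined, $\lambda_i1_{B_i}$ tends weakly${}^*$ to $1_{U_i}$. So we can arrange that
\begin{equation}\label{spots}
\sum_i[\lambda_i1_{B_i}-1_{U_i}]<1/j,\qquad \lambda_i\operatorname{vol}(B_i)\le\operatorname{vol}(U_i).
\end{equation}
Put $B=\bigcup B_i$. Choose a smooth function $\phi_j$ with $0<\phi_j\le\lambda_r$ and $\phi_j=\lambda_i$ on $B_i$. We take its integral over $\Sigma\setminus B$ so small that $[\phi_j1_{\Sigma\setminus B}]<1/j$. Then $[\phi_j-1]<2/j$, and so
\begin{equation}\label{bound}
\int\phi_j|\psi|^2\le\int|\psi|^2+\frac2j\|\psi\|^2\qquad\text{for all }\psi\in X.
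\end{equation}

Suppose that every $(\Sigma,\phi_j^2h_0)$ bounds a compact spin manifold $\Omega_j$ with $\scal\ge0$ and $H\ge0$. We discard closed components. Pass to a subsequence along which the spin structure induced on $\Sigma$ is constant. Let $\mathcal C_j$ and $K_j$ be as in Lemma~\ref{graph}. After passing to a further subsequence, $K_j$ converges in the weak operator topology to some $K$. This operator has norm at most $1$ and commutes with $G$.

Fix $x\in X_+$ and put $\psi_j=x+K_jx$ and $\psi=x+Kx$. The $\psi_j$ are bounded in $X$ and converge to $\psi$ in $L^2$. We shall show that
\begin{equation}\label{goal}
\int f\,\langle\nu\psi,\psi\rangle=0\qquad\text{for every continuous }f\colon\Sigma\to[-1,1].
\end{equation}
As $x$ is arbitrary, this contradicts Lemma~\ref{local}.

Let $\Psi_j$ be the harmonic spinor on $\Omega_j$ represented by $\psi_j$. By \eqref{lich}, we have $\int|\nabla\Psi_j|^2\le\|x\|^2$. On $B_i$,
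\[
\log|\Psi_j|^2=-3(m-1)ij+\log|\psi_j|^2 .
\]
Choose points $y_i\in U_i$. Because $m\ge2$, the intervals of radius $j$ about the numbers $-3(m-1)ij$ are at distance at least $j$ from one another. So there is a smooth $\theta\colon\R\to[-1,1]$ that equals $f(y_i)$ on the $i$-th interval, is constant near $+\infty$ and near $-\infty$, and satisfies $|\theta'|\le3/j$. Put $F_j=\theta(\log|\Psi_j|^2)$. Then $F_j\Psi_j$ is of class $W^{1,2}$, and
\[
|D(F_j\Psi_j)|=|dF_j|\,|\Psi_j|\le\frac6j|\nabla\Psi_j| .
\]

By Lemma~\ref{graph} we can write $F_j\psi_j=\psi'_j+\xi_j$ with $\psi'_j\in\mathcal C_j$ and $\xi_j\in X_-$. Apply \eqref{lich} to the difference between $F_j\Psi_j$ and the harmonic spinor represented by $\psi'_j$. This gives $\|\xi_j\|\le6\|x\|/j$. By \eqref{green}, \eqref{conf} and \eqref{bound}, it follows that
\begin{equation}\label{flux}
\int\phi_jF_j\langle\nu\psi_j,\psi_j\rangle=\int\phi_j\langle\nu\xi_j,\psi_j\rangle\longrightarrow0 .
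\end{equation}

It remains to compute the limit of the left side in another way. We have $F_j=f(y_i)$ at all points of $B_i$ where $e^{-j}\le|\psi_j|^2\le e^j$. The integral of $\phi_j|\psi_j|^2$ over all other points of $\Sigma$ tends to $0$, as the following three estimates show.
\begin{itemize}
\item Over $\Sigma\setminus B$ it is at most $\|\psi_j\|^2/j$.
\item Over the part of $B$ where $|\psi_j|^2<e^{-j}$ it is at most $e^{-j}\operatorname{vol}(\Sigma)$, by \eqref{spots}.
\item Let $\zeta$ be any smooth section of $S$. For large $j$ we have $|\psi_j|\le2|\psi_j-\zeta|$ wherever $|\psi_j|^2>e^j$. By \eqref{bound}, the upper limit of the integral over this set is at most $4\int|\psi-\zeta|^2$. We can make this arbitrarily small by the choice of $\zeta$.
\end{itemize}
Using \eqref{spots} once more, we see that the left side of \eqref{flux} equals
\[
\sum_if(y_i)\int_{B_i}\lambda_i\langle\nu\psi_j,\psi_j\rangle+o(1)
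=\sum_if(y_i)\int_{U_i}\langle\nu\psi_j,\psi_j\rangle+o(1).
\]
This converges to $\int f\langle\nu\psi,\psi\rangle$, which proves \eqref{goal}. Hence $h=\phi_j^2h_0$ has the required property for some $j$.

For the last assertion, let $g\in\Rm^+_\Gamma(M)$ have boundary metric conformal to a psc metric $h_0$. Join this boundary metric to $h$ by a path in their conformal class. The path consists of Yamabe positive metrics. It has no lift starting at $g$, because the fibre over $h$ is empty.
\end{proof}

\end{document}
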